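\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\let\epsilon\varepsilon
\newcommand{\nat}{\mathbb N}
\newcommand{\zed}{\mathbb Z}
\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\val}{\mathit{val}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\PO}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Lines}{\mathcal L}
\newcommand{\Moves}{\mathcal W}
\newcommand{\rev}{\mathsf{rev}}

\title{Markov Decision Processes with One Hidden Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partially observable Markov decision processes (POMDPs) model control under hidden
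information. Multiple-environment MDPs (MEMDPs) are the special case where the hidden
information is an environment that is chosen once and never changes.
Comparing the optimal value of a POMDP with a rational threshold is undecidable, but the
known proofs need several hidden states and transitions between them.
For MEMDPs, decidability has been open since the model was introduced in 2014, already
for two environments.
We show that a single hidden bit that never changes suffices for undecidability.
For every rational discount factor there is a fixed POMDP with two states and identity
transitions whose threshold problem is undecidable, the input being only the prior and
the threshold.
Quantitative reachability in MEMDPs with two environments is also undecidable, both under
a prior and in the worst case. The number two is optimal in both results.
The proof adapts the telescoping rewards that Chatterjee and Doyen used for Markov chains
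with expected stopping time: the optimal value equals an explicit rational number exactly
when a given Turing machine does not halt.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent{\em Stochastic models with hidden information.}
In a Markov decision process (MDP) the controller sees the current state, and the optimal
discounted reward or reachability probability is computed by linear
programming~\cite{Put94}. In a partially observable MDP (POMDP) the controller sees only
random observations, and must act on its belief about the state~\cite{Son78}.
Multiple-environment MDPs (MEMDPs)~\cite{RS14} lie between the two models. The state is
visible, but the transition probabilities are those of one of finitely many environments,
and the controller is not told which. The basic question for all these models is the
\emph{exact value problem}: how does the optimal value compare with a given rational
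threshold?

\smallskip\noindent{\em Optimization with one hidden bit.}
We consider the least possible amount of hidden information, namely one bit that is fixed
at the start. This gives POMDPs with two states and identity transitions, and MEMDPs with
two environments. The belief is then a single number, the value is a convex function of
that number, and the order in which observations arrive has no effect on the belief.

\smallskip\noindent{\em Example and motivation.}
A physician treats a sequence of patients who are all infected by the same strain, which
is one of two known strains. Each treatment has a known distribution of outcomes under
each strain. A treatment thus brings both an immediate benefit and some evidence about the
strain, and the goal is to maximize the expected discounted benefit. This is a Bayesian
multi-armed bandit with two hypotheses. Some classical problems with two hypotheses have
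exact solutions, such as sequential testing with a single experiment~\cite{WW48} and the
bandit with two arms that are known up to a swap~\cite{Fel62}. It is natural to ask for an
exact algorithm that handles any finite set of actions.

\smallskip\noindent{\em Previous and our results.}
The exact value problem for discounted POMDPs is undecidable~\cite{MHC03}, by reduction
from the emptiness problem for probabilistic automata. The number of states needed for the
latter problem has been lowered from 46~\cite{BC03} to 25~\cite{Hir07}, and then to 7 for
a fixed automaton, or 6 if states carry rational outputs~\cite{Rot25}. We know of no
earlier undecidability result for two states.

Raskin and Sankur~\cite{RS14} introduced MEMDPs and studied the case of two environments.
They solved the qualitative problems, proved quantitative reachability NP-hard, and solved
a gap version of it. Later work treats discounted rewards~\cite{CCKNR20}, and approximates
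the value for any number of environments, both in the worst case~\cite{CDRS25} and under a
prior~\cite{BR26}. To our knowledge, the decidability of the exact problem has remained
open for every number of environments greater than one. We prove the following.
\begin{itemize}
\item For every rational discount factor in $(0,1)$, the exact value problem is
undecidable for a \emph{fixed} POMDP with two states and identity transitions
(Theorem~\ref{thm:pomdp}). The rewards are observed, so this POMDP is a Bayesian bandit
with two hypotheses.
\item The strict variant of the problem is $\Sigma^0_1$-complete and the non-strict
variant is $\Pi^0_1$-complete. It is also undecidable whether a given action is optimal in
a given two-state POMDP (Section~\ref{sec:consequences}).
\item The quantitative reachability problem for MEMDPs with two environments is
undecidable, and so is the exact value problem under a prior (Theorem~\ref{thm:memdp}).
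This holds even if the two environments allow the same transitions.
\end{itemize}
With one state or one environment the model is an MDP, so the number two cannot be lowered.

\smallskip\noindent{\em Comparison with related work.}
Our starting point is the proof by Chatterjee and Doyen~\cite{CD24} that Markov chains
with an adversarial stopping time of given expectation are Positivity-hard. They choose
rewards of the form $z-Mz$, so that partial sums telescope, and they place the threshold
exactly at the computable value that remains. A single comparison then detects a deviation
at any time, however late. Piribauer and Baier~\cite{PB24} combine tight thresholds with a
geometrically distributed time to prove Positivity-hardness of several problems on MDPs.
In both works the reference value comes from a linear recurrence. Here the rewards
telescope along an optimal strategy that carries out a universal computation, because each
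phase of the computation is charged in advance for the next one
(Equation~\eqref{eq:telescope}). Our passage from a prior to the worst case follows the
geometric argument of~\cite{CD24}, where a supporting line gives a bound and a two-point
mixture attains it.

We also borrow three standard devices. Counter machines are encoded by generalized Collatz
functions~\cite{Con72}. Counters are stored as negative powers of two and updated by
piecewise-affine maps, as in~\cite{KCG94}. Signed arithmetic is performed by stochastic
matrices using a common offset, as in~\cite{Tur69} for automata and in~\cite{BKNPS19} for
value iteration.

\begin{rem}
Reductions from probabilistic automata use no observations, and they store a computation
in the belief. This cannot work with a state that never changes, since without
observations the belief is constant. In our construction the belief serves only as an
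address. The computation is stored in the \emph{value function}, whose values at a
geometric sequence of likelihood ratios list the successive configurations of a machine.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

We write $\nat=\{0,1,2,\dots\}$. A matrix is \emph{stochastic} if it is nonnegative and
each row sums to~$1$. The maximum of two vectors is taken componentwise. Turing machines
are run on the empty input, and either accept, reject, or do not halt.

\medskip\noindent{\bf Collatz systems~\cite{Con72}.}
A \emph{Collatz system} $\tuple{m,g,\chi}$ consists of a modulus $m\geq1$, a function
$g:\nat\to\nat$ such that, for some $\lambda_0,\dots,\lambda_{m-1}\in\nat$,
\[
 g(mq+j)=\lambda_j\, q+g(j)\qquad\text{for all } q\in\nat \text{ and } 0\leq j<m,
\]
and a labelling $\chi:\nat\to\{-1,0,1\}$ of period $m$. The \emph{orbit} of $n\in\nat$ is
the sequence $n_0=n$, $n_{k+1}=g(n_k)$. The number $n$ is \emph{silent} if all labels
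$\chi(n_k)$ are zero. It is \emph{accepted} if they are all nonnegative and not all zero,
and \emph{rejected} if they are all nonpositive and not all zero.

\begin{lem}\label{lem:collatz}
There is a Collatz system and a computable map $\T\mapsto n(\T)$ from Turing machines to
$\nat$ such that $n(\T)$ is accepted if $\T$ accepts, rejected if $\T$ rejects, and silent
if $\T$ does not halt.
\end{lem}

\begin{proof}
By Minsky's theorem~\cite{Min67}, there is a fixed deterministic two-counter machine that
simulates any given $\T$ from a configuration computable from $\T$. We may assume that its
locations are $0,\dots,N-1$ and that its accepting and rejecting locations loop forever.
Encode location $i$ and counter values $c_1,c_2$ by $n=Ny+i$, where $y=2^{c_1}3^{c_2}$.
Let $m=6N$ and write $y=6q+y_0$ with $0\leq y_0<6$, so that $n=mq+(Ny_0+i)$.

The residue $Ny_0+i$ determines the location and the outcome of both zero tests. Hence it
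determines the next location $i'$ and the factor $\phi\in\{1,2,3,\frac12,\frac13\}$ by
which $y$ is multiplied, and $\phi y_0$ is an integer. The next configuration is encoded
by $6N\phi\, q+(N\phi y_0+i')$, which defines $g$. Let $\chi$ be $1$ on the residues of
the accepting location, $-1$ on those of the rejecting location, and $0$ elsewhere.
\end{proof}

We fix this Collatz system for the rest of the paper.

\section{Two-State POMDPs}\label{sec:pomdp}

We first define the model and its value, and then prove that the value cannot be compared
with a threshold.

\subsection{Definitions}

A \emph{static two-state POMDP} is a tuple $\PO=\tuple{A,O,p_0,p_1,r}$ with:
\begin{itemize}
\item finite sets $A$ of actions and $O$ of observations,
\item a rational probability distribution $p_h(\cdot\mid a)$ on $O$, for each hidden state
$h\in\{0,1\}$ and each action $a$, and
\item a reward function $r:A\times O\to\rat$.
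\end{itemize}
The hidden state $h$ never changes. At step $t$ the controller plays an action $a_t$, sees
an observation $o_t$ drawn from $p_h(\cdot\mid a_t)$, and earns $r(a_t,o_t)$. This is a
POMDP in the usual sense, with two states, identity transitions, and state-action rewards
$r_h(a)=\sum_o p_h(o\mid a)\,r(a,o)$. A \emph{strategy} $\sigma$ maps each finite history
of actions and observations to a distribution on $A$.

Fix a rational discount factor $\gamma\in(0,1)$, and let
$J_h(\sigma)=\E_h^\sigma\big[\sum_{t\geq0}\gamma^t\, r(a_t,o_t)\big]$. For $x,y\geq0$, let
\[
 V(x,y)=\sup_\sigma\;\big(x\cdot J_0(\sigma)+y\cdot J_1(\sigma)\big).
\]
If state $1$ has prior probability $\pi$, the \emph{value} is
$\val(\PO,\pi)=V(1-\pi,\pi)$. The function $V$ is positively homogeneous. Conditioning on
the first action and observation gives the Bellman equation
\begin{equation}\label{eq:bellman}
 V(x,y)=\max_{a\in A}\Big[x\,r_0(a)+y\,r_1(a)
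 +\gamma\sum_{o\in O}V\big(x\,p_0(o\mid a),\;y\,p_1(o\mid a)\big)\Big].
\end{equation}
An action is \emph{optimal} for the prior $\pi$ if it attains this maximum at
$(1-\pi,\pi)$.

\medskip\noindent{\bf Exact value problem.}
Given $\PO$, a rational prior $\pi$ and a rational threshold $\theta$, decide whether
$\val(\PO,\pi)>\theta$ (\emph{strict} variant), or whether $\val(\PO,\pi)\geq\theta$
(\emph{non-strict} variant).

\subsection{Undecidability of the exact value problem}

Our main result is the following.

\begin{thm}\label{thm:pomdp}
For every rational $\gamma\in(0,1)$ there is a static two-state POMDP $\PO$ with the
following property. From a Turing machine $\T$ one can compute rationals $\pi\in(0,1)$ and
$\theta$ such that $\val(\PO,\pi)-\theta$ is positive if $\T$ accepts, negative if $\T$
rejects, and zero if $\T$ does not halt. In particular, both variants of the exact value
problem are undecidable for $\PO$.
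\end{thm}

The proof has three steps. Section~\ref{sec:geometry} describes a class of equations in
one real variable that are realized by two-state POMDPs. Section~\ref{sec:telescope}
simulates the Collatz system by value iteration in an MDP, so that a discounted sum of the
iterates telescopes. Section~\ref{sec:fold} writes all these iterates into the solution of
a single equation of the class.

\subsubsection{Geometric interpretation}\label{sec:geometry}

Let $z$ be the likelihood ratio of state $1$ against state $0$. An action that ends the
uncertainty has a payoff that is a line in $z$. An action that gathers evidence multiplies
$z$ by a random factor, which we take to be a power of $4$. This motivates the following
definition. A \emph{stopping problem} is a pair $\tuple{\Lines,\Moves}$ where:
\begin{itemize}
\item $\Lines$ is a finite set of \emph{lines} $f(z)=f_0+f_1z$ with rational coefficients
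$f_0\in[0,2]$ and $f_1\in[-2,0]$, which contains the zero line and a line with $f_0=2$;
\item $\Moves$ is a finite set of \emph{moves}, which are functions
$w:\zed\to\rat_{\geq0}$ with finite support such that
\begin{equation}\label{eq:small}
 \sum_\ell w(\ell)\leq\frac\gamma2\qquad\text{and}\qquad
 \sum_\ell 4^\ell\, w(\ell)\leq\frac\gamma2 .
\end{equation}
\end{itemize}
Its \emph{value function} is the bounded solution $U:(0,\infty)\to\real$ of
\begin{equation}\label{eq:stop}
 U(z)=\max\Big\{\max_{f\in\Lines}f(z),\;\;
 \max_{w\in\Moves}\sum_\ell w(\ell)\,U(4^\ell z)\Big\}.
\end{equation}

\begin{lem}\label{lem:unique}
Equation~\eqref{eq:stop} has a unique bounded solution $U$, which is nonincreasing and
takes values in $[0,2]$. Moreover, let $Z\subseteq(0,\infty)$. If a bounded function
$\bar U$ satisfies~\eqref{eq:stop} at every point of $Z$ and equals $U$ outside $Z$, then
$\bar U=U$.
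\end{lem}

\begin{proof}
Let $\Phi$ be the operator given by the right-hand side of~\eqref{eq:stop}.
By~\eqref{eq:small} it is a $\frac12$-contraction on bounded functions for the supremum
norm. It preserves the closed set of nonincreasing functions with values in $[0,2]$, which
gives the first claim. For the second claim,
$\lVert\bar U-U\rVert\leq\lVert\Phi\bar U-\Phi U\rVert\leq\frac12\lVert\bar U-U\rVert$.
\end{proof}

\begin{lem}\label{lem:realize}
From a stopping problem with value function $U$ one can construct a static two-state POMDP
with actions $\Lines\cup\Moves$ such that $V(1,z)=U(z)-2$ for all $z>0$. An action is
optimal for the prior $z/(1+z)$ if and only if it attains the maximum in~\eqref{eq:stop}
at $z$.
\end{lem}

\begin{proof}
The observations are the integers in the supports of the moves, and two symbols $\rev_0$
and $\rev_1$. In state $h$, a line yields $\rev_h$ with probability $1$. A move $w$ yields
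$\ell$ with probability $4^{h\ell}w(\ell)/\gamma$, and $\rev_h$ with the remaining
probability, which is at least $\frac12$ by~\eqref{eq:small}. We want the expected rewards
\[
 r_0(f)=f_0-2,\qquad r_1(f)=f_1,\qquad
 r_0(w)=-2\Big(1-\sum_\ell w(\ell)\Big),\qquad r_1(w)=0.
\]
They are obtained by setting $r(a,\rev_h)=r_h(a)/p_h(\rev_h\mid a)$ and $r(a,\ell)=0$.

All rewards are nonpositive, and in each state some line has reward $0$. Hence
$V(x,0)=V(0,y)=0$, and the observations $\rev_h$ contribute nothing to the sum
in~\eqref{eq:bellman}. Let $\bar U(z)=V(1,z)+2$. By homogeneity, the bracket
in~\eqref{eq:bellman} at $(1,z)$ equals $f(z)-2$ for a line $f$, and it equals
\[
 r_0(w)+\sum_\ell w(\ell)\,V(1,4^\ell z)=\sum_\ell w(\ell)\,\bar U(4^\ell z)-2
\]
for a move $w$. So $\bar U$ satisfies~\eqref{eq:stop}, with the same maximizers. We have
$\bar U\leq2$ because rewards are nonpositive, and $\bar U\geq0$ because of the zero line.
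Thus $\bar U=U$ by Lemma~\ref{lem:unique}.
\end{proof}

\subsubsection{Value iteration with a telescoping total}\label{sec:telescope}

Let $d=6m^2+5$ and $K=5m+42$. It will matter that these two constants do not depend on the
parameter $\rho$ below. For $n\in\nat$ with orbit $(n_k)$, define the times $t_0=n_0$ and
$t_{k+1}=t_k+n_{k+1}+1$.

\begin{lem}\label{lem:telescope}
Let $\rho\in(0,1)$ be rational and let $\beta=\rho/K$. There are rational stochastic
$d\times d$ matrices $P_0,P_1$ and vectors $v',v''\in\{-1,0,1\}^d$ such that, for every
$n\in\nat$, the sequence
\[
 v_0=v'+2^{-n}v'',\qquad v_{t+1}=\max(P_0v_t,\,P_1v_t)
\]
stays in $[-1,1]^d$ and satisfies
\[
 \sum_{t\geq0}\rho^t\,v_t(1)=\frac{\beta}{1-\rho}\big(6\beta^{n}+\Delta(n)\big),
 \qquad\text{where}\quad \Delta(n)=\sum_{k\geq0}\chi(n_k)\,\beta^{t_k}.
\]
\end{lem}

The sequence $(v_t)$ is value iteration in an MDP with two actions. One action lets a
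counter run and the other resets it. The reset is optimal exactly when the counter
expires, and it then earns a bonus. The reset times are irregular, so a constant bonus
would have an unknown discounted total. We therefore deduct from each bonus the discounted
amount of the next one. This is possible because the length of the next phase is already
available when the current phase ends.

\begin{proof}
\emph{Linear registers.} For $\alpha\in\{1,\frac12,\beta\}$ and $0\leq i,j<m$, define for
$\tau\in\nat$
\[
 R^\alpha_{j,i}(\tau)=
 \begin{cases}\alpha^{\lambda_jq}&\text{if }\tau=mq+i\text{ with }q\in\nat,\\
 0&\text{if }\tau\not\equiv i\pmod m.\end{cases}
\]
Let $s(\tau)\in[0,1]^{3m^2}$ be the vector of these numbers. We have
$R^\alpha_{j,i+1}(\tau+1)=R^\alpha_{j,i}(\tau)$ for $i<m-1$, and
$R^\alpha_{j,0}(\tau+1)=\alpha^{\lambda_j}R^\alpha_{j,m-1}(\tau)$. Hence
$s(\tau+1)=B\,s(\tau)$ for a matrix $B$ that has one nonzero entry in each row, and this
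entry lies in $(0,1]$. Moreover,
\[
 \alpha^{g(\tau)}=\sum_{j}\alpha^{g(j)}R^\alpha_{j,j}(\tau)
 \qquad\text{and}\qquad
 \chi(\tau)=\sum_j\chi(j)\,R^1_{j,j}(\tau).
\]
So there are linear forms $\varphi_{1/2}$, $\varphi_\beta$ and $\varphi_\chi$ that map
$s(\tau)$ to $2^{-g(\tau)}$, $\beta^{g(\tau)}$ and $\chi(\tau)$ respectively. Each has at
most $m$ nonzero coefficients, all in $[-1,1]$.

\smallskip\noindent\emph{Phases.} On vectors $X=(y,x,s)$ of dimension $3m^2+2$, define two
linear maps and a linear form by
\begin{align*}
 F_0(y,x,s)&=(y,\;2x,\;Bs),\\
 F_1(y,x,s)&=(y,\;\varphi_{1/2}(s),\;y\cdot s(0)),\\
 H(y,x,s)&=24x-18y-6\beta\,\varphi_\beta(s)+\varphi_\chi(s).
\end{align*}
Let $X_0,X_1,\dots$ be the concatenation of the phases $k=0,1,2,\dots$, where phase $k$
consists of the vectors
\[
 \big(1,\;2^{\tau-n_k},\;s(\tau)\big)\qquad\text{for }\tau=0,1,\dots,n_k.
\]
The last vector of phase $k$ is $X_{t_k}$. Since $\varphi_{1/2}(s(n_k))=2^{-n_{k+1}}$, we
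have $X_{t+1}=F_1X_t$ if $t$ is one of the times $t_k$, and $X_{t+1}=F_0X_t$ otherwise.
The form $H$ tells these two cases apart. At time $t_k$ the counter $x$ equals $1$, and as
$\beta\leq\frac12$,
\begin{equation}\label{eq:bonus}
 H(X_{t_k})=6\big(1-\beta^{\,n_{k+1}+1}\big)+\chi(n_k)\geq2 .
\end{equation}
At every other time $x\leq\frac12$, and so $H(X_t)\leq12-18+1<-2$. Finally, at all times
the entries of $F_0X_t$ and $F_1X_t$ lie in $[0,2]$.

\smallskip\noindent\emph{Stochastic matrices.} Let $\psi_1=0$, and let
$\psi_2,\dots,\psi_d$ be the coordinate forms on the space of vectors $X$ together with
their negations. If the absolute values of the coefficients of a linear form sum to at
most $K$, then the form is $K$ times a convex combination of $\psi_1,\dots,\psi_d$. This
sum is at most $2$ for $\psi_i\circ F_0$, and at most $m+(42+3m+m)=K$ for
$\psi_i\circ F_1+H$. Hence there are rational stochastic matrices $P_0,P_1$ such that, for
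all $i$,
\[
 \psi_i\circ F_0=K\sum_jP_0(i,j)\,\psi_j,\qquad
 \psi_i\circ F_1+H=K\sum_jP_1(i,j)\,\psi_j .
\]
Let $v'(i)=\psi_i(1,0,s(0))$ and $v''(i)=\psi_i(0,1,0)$. Then $v_0(i)=\psi_i(X_0)$ lies in
$[-1,1]$. Since $P_0$ and $P_1$ are stochastic, every $v_t$ lies in $[-1,1]^d$.

\smallskip\noindent\emph{Correctness of the simulation.} We show by induction on $t$ that
\begin{equation}\label{eq:offset}
 v_t(i)=b_t+K^{-t}\,\psi_i(X_t),\qquad\text{where}\quad
 b_t=\sum_{k\,:\,t_k<t}K^{-t_k-1}H(X_{t_k}).
\end{equation}
This holds for $t=0$. If it holds for $t$, then
\begin{align*}
 (P_0v_t)(i)&=b_t+K^{-t-1}\,\psi_i(F_0X_t),\\
 (P_1v_t)(i)&=b_t+K^{-t-1}\big(\psi_i(F_1X_t)+H(X_t)\big).
\end{align*}
We have $\lvert\psi_i(F_0X_t)-\psi_i(F_1X_t)\rvert\leq2$. By the bounds on $H$, the second
expression is the maximum when $t$ is one of the times $t_k$, and the first is the maximum
otherwise. In both cases we obtain~\eqref{eq:offset} for $t+1$.

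\smallskip\noindent\emph{Telescoping.} Since $\psi_1=0$, we have $v_t(1)=b_t$. Exchanging
the order of summation, and using $\rho=K\beta$,
\[
 \sum_{t\geq0}\rho^t\,b_t=\sum_{k\geq0}K^{-t_k-1}H(X_{t_k})\,\frac{\rho^{t_k+1}}{1-\rho}
 =\frac\beta{1-\rho}\sum_{k\geq0}\beta^{t_k}H(X_{t_k}).
\]
By~\eqref{eq:bonus} and the definition of $t_{k+1}$,
\begin{equation}\label{eq:telescope}
 \beta^{t_k}H(X_{t_k})=6\big(\beta^{t_k}-\beta^{t_{k+1}}\big)+\chi(n_k)\,\beta^{t_k}.
\end{equation}
The sum of these terms over $k$ is $6\beta^{t_0}+\Delta(n)$, and $t_0=n$.
\end{proof}

\subsubsection{Reduction of the Collatz system to a stopping problem}\label{sec:fold}

\begin{lem}\label{lem:fold}
There is a stopping problem, with value function $U$, such that from $n\in\nat$ one can
compute rationals $z_n>0$ and $\theta_n\in(0,1]$ for which $U(z_n)-\theta_n$ is positive
if $n$ is accepted, negative if $n$ is rejected, and zero if $n$ is silent. Moreover,
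$2\,U(z_n)\leq U(z_n/4)$.
\end{lem}

We regard the points $4^c\xi$, for $c\geq0$ and a suitable $\xi$, as cells of a tape, and
we cut the tape into blocks of $d+2$ cells. Block $t$ holds a marker, then the $d$ entries
of $v_t$, and then a discounted sum of $v_t(1),v_{t+1}(1),\dots$. The difficulty is that
every move is available at every cell, because the controller has no visible state. We
therefore let each move put a large weight at the distance where it expects the marker. A
move used at the wrong cell misses the marker and is not optimal. The input $n$ is carried
by $\xi$, and so the stopping problem does not depend on it.

\begin{proof}
\emph{Reduction.} Let
\[
 L=d+2,\qquad \epsilon=\frac{\gamma}{16},\qquad
 \delta=\epsilon\cdot\Big(\frac\epsilon4\Big)^{L},\qquad \rho=\frac\delta5 ,
\]
and let $\beta,P_0,P_1,v',v''$ be given by Lemma~\ref{lem:telescope} for this $\rho$. We
describe each move $w$ by its \emph{scaled weights}
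$\hat w(\ell)=\epsilon^{\ell}\,w(\ell)$. The weights that are not listed are zero.
\begin{itemize}
\item The move $\mathsf{copy}$ has $\hat w(-L)=1$.
\item For $1\leq i\leq d$ and $e\in\{0,1\}$, the move $\mathsf{step}(i,e)$ has
$\hat w(-i)=\frac25$, and $\hat w(j-i-L)=\frac15P_e(i,j)$ for $1\leq j\leq d$. Its
\emph{type} is $i$.
\item The move $\mathsf{sum}$ has $\hat w(-d-1)=\frac25$, $\hat w(-d)=\frac15-\delta$ and
$\hat w(L)=\delta$. Its \emph{type} is $d+1$.
\end{itemize}
A move of type $i$ thus has scaled weight $\frac25$ at $-i$, and total scaled weight
$\frac15$ elsewhere. In every move, the scaled weights at negative $\ell$ sum to at most
$1$. Hence both sums in~\eqref{eq:small} are at most
$\epsilon+\delta\,(4/\epsilon)^L=2\epsilon\leq\gamma/2$.

The lines are the zero line and, for $0\leq j\leq d$,
\[
 f^{j}(z)=\epsilon^j\Big(\mu_j\,(2-4^{-j}z)+\nu_j\,(4^{-j}z-1)\Big),
\]
where $\mu_0=1$, $\nu_0=0$, and for $j\geq1$
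\[
 \mu_j=\frac12-\frac{3-v'(j)}{80}\in\Big[\frac9{20},\frac12\Big],\qquad
 \nu_j=\frac{v''(j)}{80}\in\Big[-\frac1{80},\frac1{80}\Big].
\]
Each $f^j$ has a slope in $[-1,0)$ and a constant term in $[0,2\epsilon^j]$, and
$f^0(0)=2$. So we have defined a stopping problem.

\smallskip\noindent\emph{The intended solution.} Fix $n\in\nat$ and let $(v_t)$ be the
sequence of Lemma~\ref{lem:telescope}. Let
\[
 x=2^{-n},\qquad \xi=\frac{1+2x}{1+x},\qquad
 u(c)=(1+x)\,\epsilon^{-c}\,U(4^c\xi)\quad\text{for }c\in\zed .
\]
Note that $2-\xi=1/(1+x)$ and $\xi-1=x/(1+x)$. At $z=4^c\xi$, Equation~\eqref{eq:stop}
reads
\begin{equation}\label{eq:scaled}
 u(c)=\max\Big\{\max_{f\in\Lines}\,(1+x)\,\epsilon^{-c}f(4^c\xi),\;\;
 \max_{w\in\Moves}\sum_\ell\hat w(\ell)\,u(c+\ell)\Big\}.
\end{equation}
For $c<0$ we have $0\leq u(c)\leq4\epsilon\leq\frac14$, because $0\leq U\leq2$. Define
$\bar u(c)=u(c)$ for $c<0$, and for $t\geq0$ define
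\[
 \bar u(Lt)=1,\qquad \bar u(Lt+i)=\frac12-D_t(i)\quad\text{for }1\leq i\leq d+1,
\]
where
\[
 D_t(i)=\frac{3-v_t(i)}{80\cdot5^t}\quad\text{for } i\leq d,\qquad
 D_t(d+1)=\Big(\frac15-\delta\Big)\sum_{j\geq0}\delta^j\,D_{t+j}(1).
\]
Since $2\leq3-v_t(i)\leq4$, we have
\begin{equation}\label{eq:monotone}
 0\leq D_{t+1}(i)\leq D_t(i)\leq\frac1{20}
\end{equation}
for $i\leq d$, and then also for $i=d+1$. Consequently $\bar u\leq1$ everywhere,
$\bar u(c)\leq\frac12$ unless $c$ is a multiple of $L$, and $\bar u(c)\geq\frac9{20}$ for
all $c\geq0$.

\smallskip\noindent\emph{Correctness of the reduction.} We show that $\bar u$
satisfies~\eqref{eq:scaled} at every $c\geq0$. Write $c=Lt+i$ with $t\geq0$ and
$0\leq i\leq d+1$. We evaluate each term on the right-hand side, with $\bar u$ in place of
$u$.
\begin{enumerate}
\item \emph{Lines.} The zero line gives $0$. The line $f^j$ gives
$(1+x)\,\epsilon^{j-c}\big(\mu_j(2-y)+\nu_j(y-1)\big)$, where $y=4^{c-j}\xi$.
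If $c=j$, this is $\mu_j+x\nu_j=\bar u(c)$.
If $c>j$, then $y\geq4$ and the term is negative, because it decreases with $y$ and
$-2\mu_j+3\nu_j<0$.
If $c<j$, the term is at most $(1+x)\cdot2\epsilon^{j-c}\leq4\epsilon<\bar u(c)$.

\item \emph{The move $\mathsf{copy}$} gives $\bar u(c-L)$. If $t=0$, this is at most
$\frac14$. If $t\geq1$, it equals $\bar u(c)$ for $i=0$, and it is at most $\bar u(c)$ for
$i\geq1$ by~\eqref{eq:monotone}.

\item \emph{A move of type $i'\neq i$.} The cell $c-i'$ is not a multiple of $L$, so the
move gives at most $\frac25\cdot\frac12+\frac15\cdot1=\frac25<\bar u(c)$.

\item \emph{The move $\mathsf{step}(i,e)$, when $1\leq i\leq d$,} gives
$\frac25\,\bar u(Lt)+\frac15\sum_jP_e(i,j)\,\bar u(L(t-1)+j)$.
If $t=0$, this is at most $\frac25+\frac15\cdot\frac14=\frac9{20}\leq\bar u(c)$.
If $t\geq1$, it equals
\[
 \frac12-\frac{3-(P_ev_{t-1})(i)}{80\cdot5^t},
\]
and the maximum over $e\in\{0,1\}$ is $\frac12-D_t(i)=\bar u(c)$.

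\item \emph{The move $\mathsf{sum}$, when $i=d+1$,} gives
\[
 \frac25+\Big(\frac15-\delta\Big)\Big(\frac12-D_t(1)\Big)
 +\delta\Big(\frac12-D_{t+1}(d+1)\Big)=\frac12-D_t(d+1)=\bar u(c).
\]
\end{enumerate}
So no term exceeds $\bar u(c)$. Equality is attained by item~1 if $t=0$ and $i\leq d$, by
item~2 if $t\geq1$ and $i=0$, by item~4 if $t\geq1$ and $1\leq i\leq d$, and by item~5 if
$i=d+1$. This proves the claim.

Now let $Z=\{4^c\xi\mid c\geq0\}$. Define $\bar U(4^c\xi)=\epsilon^c\,\bar u(c)/(1+x)$ on
$Z$, and $\bar U=U$ elsewhere. This function is bounded and satisfies~\eqref{eq:stop} on
$Z$. By Lemma~\ref{lem:unique} we get $\bar U=U$, that is, $u=\bar u$.

\smallskip\noindent\emph{The threshold.} Let $z_n=4^{d+1}\xi$. Since $\rho=\delta/5$,
Lemma~\ref{lem:telescope} gives
\[
 D_0(d+1)=\frac{\frac15-\delta}{80}\sum_{t\geq0}\rho^t\big(3-v_t(1)\big)
 =\kappa\,\big(3-6\beta^{n+1}-\beta\,\Delta(n)\big),
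 \qquad\text{where}\quad\kappa=\frac{\frac15-\delta}{80\,(1-\rho)} .
\]
Note that $0<\kappa<\frac1{80}$. As
$U(z_n)=\epsilon^{d+1}\big(\frac12-D_0(d+1)\big)/(1+x)$, we obtain
\[
 U(z_n)=\theta_n+\frac{\epsilon^{d+1}\kappa\,\beta}{1+x}\cdot\Delta(n),
 \qquad\text{where}\quad
 \theta_n=\frac{\epsilon^{d+1}}{1+x}\Big(\frac12-\kappa\,(3-6\beta^{n+1})\Big).
\]
The number $\theta_n$ is a rational in $(0,1]$ that is computable from $n$. The number
$\Delta(n)$ is positive, negative or zero if $n$ is accepted, rejected or silent,
respectively. Finally,
$2\,U(z_n)\leq\epsilon^{d+1}/(1+x)\leq\frac9{20}\,\epsilon^d/(1+x)\leq U(z_n/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pomdp}]
Let $\PO$ be the POMDP that Lemma~\ref{lem:realize} associates with the stopping problem
of Lemma~\ref{lem:fold}. Given $\T$, compute $n=n(\T)$ by Lemma~\ref{lem:collatz}, and set
$\pi=z_n/(1+z_n)$ and $\theta=(\theta_n-2)/(1+z_n)$. By homogeneity,
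\[
 \val(\PO,\pi)-\theta=\frac{V(1,z_n)-\theta_n+2}{1+z_n}=\frac{U(z_n)-\theta_n}{1+z_n},
\]
which has the required sign.
\end{proof}

\subsection{Approximation and optimal actions}\label{sec:consequences}

The value can be approximated to any precision. Indeed, the optimal reward over the first
$t$ steps is a computable rational, and it differs from the value by at most
$\gamma^t\max\lvert r\rvert/(1-\gamma)$. Hence both $\val(\PO,\pi)>\theta$ and
$\val(\PO,\pi)<\theta$ are semi-decidable, and Theorem~\ref{thm:pomdp} gives matching lower
bounds.

\begin{cor}
For static two-state POMDPs, the strict variant of the exact value problem is
$\Sigma^0_1$-complete and the non-strict variant is $\Pi^0_1$-complete.
\end{cor}

A controller may be content to know what to play, without knowing the value. This is no
easier.

\begin{cor}
For every rational $\gamma\in(0,1)$, it is undecidable whether a given action is optimal
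in a given static two-state POMDP with a given rational prior.
\end{cor}

\begin{proof}
Let $\T$ be a Turing machine that never rejects, and let $n=n(\T)$, so that
$\theta_n\leq U(z_n)$. Add the line $f^*(z)=\theta_n\,(2-z/z_n)$ to the stopping problem of
Lemma~\ref{lem:fold}, and let $U^*$ be the new value function.

We claim that $f^*\leq U$ on $Z=\{4^cz_n\mid c\in\zed\}$. For $c>0$ the line is negative,
and for $c=0$ it equals $\theta_n$. For $c<0$ we have
$f^*(4^cz_n)\leq2\,U(z_n)\leq U(z_n/4)\leq U(4^cz_n)$, since $U$ is nonincreasing. This
proves the claim.

The set $Z$ is closed under all moves. So the function that equals $U$ on $Z$ and $U^*$
elsewhere satisfies the new equation on $Z$, and Lemma~\ref{lem:unique} gives $U^*=U$ on
$Z$. By Lemma~\ref{lem:realize}, the action $f^*$ is optimal for the prior $z_n/(1+z_n)$
if and only if $\theta_n=U(z_n)$, that is, if and only if $\T$ does not halt.
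\end{proof}

\begin{rem}
If the hidden state may change, undecidability extends to the long-run average of the
expected rewards, still with two states. After each step of $\PO$, redraw the state from
the prior with probability $1-\gamma$, and let the observation announce each redraw. The
redraws cut the play into epochs. Given the past, the expected total reward of an epoch is
at most $\val(\PO,\pi)$, with equality if an optimal strategy is restarted in each epoch.
The expected number of epochs that start in the first $T$ steps is $(1-\gamma)T+O(1)$, and
their expected reward after step $T$ is $O(1)$. Hence the optimal long-run average is
$(1-\gamma)\cdot\val(\PO,\pi)$.
\end{rem}

\section{Multiple-Environment MDPs}\label{sec:memdp}

We now turn to reachability objectives. There is no discounting, and the environment may be
chosen by an adversary.

\subsection{Definitions}

An \emph{MEMDP with two environments} $\M$ consists of:
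\begin{itemize}
\item a finite set $Q$ of states, with an initial state and a target state $\top$,
\item a finite nonempty set of actions for each state, and
\item two transition functions $\Gamma_0,\Gamma_1$, each of which maps a state and an
action to a rational probability distribution on $Q$.
\end{itemize}
The environments have the \emph{same support} if $\Gamma_0$ and $\Gamma_1$ give positive
probability to the same transitions. A strategy maps each history of states and actions to
a distribution on the available actions. Let $\Prb_h(\sigma)$ be the probability of
reaching $\top$ under the strategy $\sigma$ when all transitions follow $\Gamma_h$. The
\emph{prior value} for $\pi\in[0,1]$ and the \emph{universal value} are
\[
 \val(\M,\pi)=\sup_\sigma\;\big((1-\pi)\,\Prb_0(\sigma)+\pi\,\Prb_1(\sigma)\big),
 \qquad
 \val(\M)=\sup_\sigma\;\min_{h}\,\Prb_h(\sigma).
\]
The exact value problem for either value is defined as in Section~\ref{sec:pomdp}.

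\medskip\noindent{\bf Quantitative reachability problem~\cite{RS14}.}
Given $\M$ and rationals $\theta_0,\theta_1$, decide whether there is a strategy $\sigma$
such that $\Prb_0(\sigma)\geq\theta_0$ and $\Prb_1(\sigma)\geq\theta_1$.

\subsection{Undecidability of quantitative reachability}

\begin{thm}\label{thm:memdp}
For MEMDPs with two environments that have the same support:
\begin{enumerate}
\item both variants of the exact value problem are undecidable for the prior value, even
for a fixed MEMDP;
\item both variants of the exact value problem are undecidable for the universal value;
\item the quantitative reachability problem is undecidable, even with $\theta_0=\theta_1$.
\end{enumerate}
\end{thm}

We first realize stopping problems as MEMDPs, and then reduce the prior value to the
universal value.

\begin{lem}\label{lem:memdp}
From a stopping problem with value function $U$ one can construct an MEMDP with two
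environments that have the same support, such that for all $z>0$
\[
 \max_\sigma\;\big(\Prb_0(\sigma)+z\,\Prb_1(\sigma)\big)=\frac{1+z}2+\frac{U(z)}8 .
\]
In particular, the supremum over strategies is attained.
\end{lem}

\begin{proof}
The MEMDP has absorbing states $\top$ and $\bot$, an initial state, and a state $q_\ell$
for each integer $\ell$ in the support of a move. All non-absorbing states have the actions
$\Lines\cup\Moves$ and the same transitions, which in environment $h$ are as follows.
\begin{itemize}
\item A line $f$ leads to $\top$ with probability $\frac12+\frac{f_h}8$, and to $\bot$
otherwise.
\item A move $w$ leads to $q_\ell$ with probability $4^{h\ell}w(\ell)$. The remaining
probability, which is at least $\frac12$, is split equally between $\top$ and $\bot$.
\end{itemize}
Since $\frac12+\frac{f_h}8\in[\frac14,\frac34]$, the environments have the same support.

Let $G(z)=\sup_\sigma(\Prb_0(\sigma)+z\,\Prb_1(\sigma))$, which is the same from every
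non-absorbing state. Conditioning on the first step, $G(z)$ is the maximum of the terms
$\frac{1+z}2+\frac{f(z)}8$ for $f\in\Lines$, and of the terms
\[
 \frac12\Big(1-\sum_\ell w(\ell)\Big)+\frac z2\Big(1-\sum_\ell4^\ell w(\ell)\Big)
 +\sum_\ell w(\ell)\,G(4^\ell z)
\]
for $w\in\Moves$. Therefore $\bar U(z)=8\,G(z)-4(1+z)$ satisfies~\eqref{eq:stop}. The zero
line gives $\bar U\geq0$. Given that a step is absorbing, it leads to $\top$ with
probability at most $\frac34$ in environment $0$ and at most $\frac12$ in environment $1$.
Hence $G(z)\leq\frac34+\frac z2$, that is, $\bar U\leq2$. By Lemma~\ref{lem:unique} we get
$\bar U=U$.

Consider the strategy that keeps track of $z$, multiplies it by $4^\ell$ on entering
$q_\ell$, and always plays a maximizing action. In both environments the play is absorbed
within $t$ steps with probability at least $1-2^{-t}$. Unfolding the equation for $G$ over
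$t$ steps shows that this strategy achieves at least $G(z)-2^{-t}(1+z)$. As $t$ is
arbitrary, it achieves $G(z)$.
\end{proof}

The prior value gives a supporting line of the set of achievable pairs $(\Prb_0,\Prb_1)$.
We do not know where the line touches this set. The next lemma stretches the contact point
into a segment that crosses the diagonal.

\begin{lem}\label{lem:balance}
Let $\M$ be an MEMDP with two environments, and let $\pi\in(0,1)$ be a rational prior for
which the prior value is attained. One can construct an MEMDP $\M'$ with two environments
such that
\[
 \val(\M')=\frac{\val(\M,\pi)+2}5 ,
\]
and this universal value is attained. If the environments of $\M$ have the same support,
then so do those of $\M'$.
\end{lem}

\begin{proof}
Add a new initial state with two actions $+$ and $-$. With probability $\frac15$, both
actions lead to the initial state of $\M$. Otherwise the action $\pm$ leads to $\top$ with
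conditional probability $\frac12\pm\frac\pi4$ in environment $0$ and
$\frac12\mp\frac{1-\pi}4$ in environment $1$, and else to a new absorbing state. If the
controller plays $\pm$ and then follows $\sigma$, the probabilities $\Prb'_h$ of reaching
$\top$ satisfy
\begin{align}
 (1-\pi)\,\Prb'_0+\pi\,\Prb'_1
 &=\tfrac15\big((1-\pi)\,\Prb_0(\sigma)+\pi\,\Prb_1(\sigma)\big)+\tfrac25,
 \label{eq:mean}\\
 \Prb'_0-\Prb'_1&=\tfrac15\big(\Prb_0(\sigma)-\Prb_1(\sigma)\pm1\big).\label{eq:diff}
\end{align}
Every strategy in $\M'$ is a mixture of two strategies of this form, and a minimum is at
most a weighted average. So~\eqref{eq:mean} gives $\val(\M')\leq(\val(\M,\pi)+2)/5$.

Conversely, let $\sigma$ attain $\val(\M,\pi)$. The difference~\eqref{eq:diff} is
nonnegative for $+$ and nonpositive for $-$. Hence some mixture of the two actions,
followed by $\sigma$, gives $\Prb'_0=\Prb'_1$. By~\eqref{eq:mean}, this common value is
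$(\val(\M,\pi)+2)/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memdp}]
Take $\gamma=\frac12$, and let $\M$ be the MEMDP that Lemma~\ref{lem:memdp} associates with
the stopping problem of Lemma~\ref{lem:fold}. Given a Turing machine $\T$, let $n=n(\T)$
and set
\[
 \pi=\frac{z_n}{1+z_n},\qquad \theta=\frac12+\frac{\theta_n}{8\,(1+z_n)} .
\]
Then $\val(\M,\pi)-\theta=(U(z_n)-\theta_n)/(8(1+z_n))$. This number is positive if $\T$
accepts, negative if $\T$ rejects, and zero if $\T$ does not halt, which proves item~1.

Let $\M'$ be given by Lemma~\ref{lem:balance}, and let $\theta'=(\theta+2)/5$. Then
$\val(\M')-\theta'$ has the same sign, which proves item~2. As $\val(\M')$ is attained,
some strategy reaches $\top$ with probability at least $\theta'$ in both environments if
and only if $\T$ does not reject. This proves item~3.
\end{proof}

\section{Conclusion}

One hidden bit that never changes makes the exact value problem undecidable. This holds
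for discounted POMDPs with two states, and for reachability in MEMDPs with two
environments, under a prior and in the worst case. Since the values can be approximated,
the whole difficulty lies in recognizing that the value equals the threshold. Gap versions
of the problem, such as those solved in~\cite{RS14,CDRS25,BR26}, therefore cannot be made
exact.

Our POMDP has a fixed but large number of actions and observations, and we leave open
whether two-state POMDPs with two actions, or with two observations, are decidable. The
construction also needs arbitrarily large likelihood ratios. It therefore does not cover
sequential testing with a choice of experiments~\cite{Che59}, where a positive cost per
sample and bounded losses confine the ratio to a bounded interval until the test stops.
Deciding whether a given error probability can be achieved there with a given expected
stopping time is a natural next question.

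\end{document}
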